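\documentclass[twocolumn,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-1}

\begin{document}

\title{Exact Dark Matter yield of an inverse phase transition\\ and its link to gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar with a feeble portal coupling $g^2$ can become Dark Matter when its $Z_2$-symmetry, broken by the hot plasma, is restored. So far its abundance has only been estimated, and the mechanism was thought to need an extra decay channel. We show that the portal itself supplies the required damping in a wide range of parameters. We then obtain the yield of the homogeneous field in the limit of slow expansion, $n=(2\ln 2/\pi)M^2H/\lambda$, independently of the initial amplitude. This is smaller than the accepted estimate by the factor $1.1\,(H/M)^{1/3}$, about $10^{-2}$ for parameters probed by LISA. The Dark Matter mass scales as $g^{3/2}$ rather than $g^{7/5}$, and the mass implied by a given gravitational wave signal rises by an order of magnitude. We also find the growing mode of Dark Matter perturbations in closed form. Its power is enhanced as $k^3$ on scales that are inside the horizon at the transition.
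\end{abstract}

\maketitle

{\it Introduction and summary.} Scalar Dark Matter (DM) with a portal coupling $g^2$ cannot be produced by freeze-in if $g\ll 10^{-6}$. Ramazanov, Babichev, Gorbunov and Vikman showed how to reach much smaller couplings~\cite{RBGV}, building on Refs.~\cite{BGR,RUV}. For one sign of the portal, the plasma breaks the $Z_2$-symmetry of the DM field $\chi$. The symmetry is restored as the Universe cools, and $\chi$ is left oscillating. Domain walls present in the broken phase emit gravitational waves (GWs). The scenario was developed in Ref.~\cite{shine}, compared with pulsar timing data in Ref.~\cite{nano}, and its walls were simulated in Ref.~\cite{lattice}.

The DM side of this scenario has two gaps. First, $\chi$ acquires large oscillations when it falls into the broken phase. In Refs.~\cite{shine,nano} these survive and dominate the abundance, unless $\chi$ is given a decay channel. Second, the yield of the inverse transition rests on an estimate. Let $M$ and $\lambda$ be the mass and quartic coupling of $\chi$. We set the scale factor to $a=1$ at symmetry restoration and define $\epsilon=H_{sym}/M\ll1$. The estimate of Refs.~\cite{BGR,RBGV}, used also in Refs.~\cite{shine,nano}, is
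\begin{equation}
\label{old}
\rho^{est}_\chi\simeq 2^{-4/3}\,\frac{M^4}{\lambda a^3}\,\epsilon^{2/3}\; .
\end{equation}

In this Letter we address both points. Heat exchange in the plasma produces a friction force on $\chi$, which erases the early oscillations with no new interaction of $\chi$. For the homogeneous field, the setting of Eq.~\eqref{old}, we then prove that the late-time density is
\begin{equation}
\label{new}
\rho_\chi=\frac{2\ln2}{\pi}\,\frac{M^4}{\lambda a^3}\,\epsilon\,\left[1+o(1)\right]\; ,\qquad \epsilon\to0\; .
\end{equation}
The power of $\epsilon$ differs for a simple reason. We confirm the initial amplitude $\chi_*\sim M\epsilon^{1/3}/\sqrt\lambda$, which was checked numerically in Ref.~\cite{BGR}. However, the oscillations start with the frequency $M\epsilon^{1/3}$, which takes a Hubble time to grow to $M$. The conserved quantity in this period is the particle number. Hence $\rho_\chi a^3\sim M\cdot M\epsilon^{1/3}\chi_*^2$, rather than $M^2\chi_*^2$.

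Equation~\eqref{new} leads to the mass formula~\eqref{mass} and to the relation~\eqref{massgw} between DM and GWs. We also obtain the transfer function~\eqref{transfer} of DM perturbations. Particle emission by domain walls is only estimated. We find that it can change the coefficient in Eq.~\eqref{new}, but not the power of $\epsilon$.

Our main tool is the Its--Kapaev connection formula for the Painlev\'e II equation~\cite{IK}. Its relevance to slow passage through a bifurcation is well known~\cite{slow}. The constant $\ln2/\pi$ was found by Itin and T\"orm\"a for molecule formation in cold gases~\cite{IT}, and Refs.~\cite{TSCS} apply related methods to symmetry-breaking transitions. To our knowledge, they have not been used for this DM mechanism.

{\it Friction from the portal.} We use the model of Ref.~\cite{RBGV},
\begin{equation}
{\cal L}=\frac{(\partial\chi)^2}{2}-\frac{M^2\chi^2}{2}-\frac{\lambda\chi^4}{4}+\frac{g^2\chi^2\phi^\dagger\phi}{2}\; .
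\end{equation}
The thermal field $\phi$ has $N$ relativistic degrees of freedom, and $\langle\phi^\dagger\phi\rangle=NT^2/12$. The mass squared of $\chi$ at the origin is $M^2-\kappa T^2$, and
\begin{equation}
\kappa\equiv\frac{Ng^2}{12}\; ,\quad \beta\equiv\frac{\lambda}{g^4}\gtrsim1\; ,\quad T_{sym}=\frac{M}{\sqrt\kappa}\; .
\end{equation}
We assume radiation domination with a constant number $g_*$ of degrees of freedom.

Deep in the broken phase, $\chi$ shifts the mass squared of $\phi$ by $g^2\chi^2\approx NT^2/(12\beta)$. This shift is not suppressed by $g$, so oscillations of $\chi$ noticeably heat and cool the $\phi$-gas. The rest of the plasma follows with a delay, and entropy is produced. This is relaxational damping~\cite{LL}; for related treatments of scalars in a plasma see Refs.~\cite{diss}.

Let the $\phi$-gas be in internal equilibrium at temperature $T_\phi$, and let the rest of the plasma have temperature $T_r$. The free energy of $\phi$ is $-\pi^2NT_\phi^4/90-\kappa T_\phi^2\chi^2/2$, so its entropy density is
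\begin{equation}
s_\phi=\frac{2\pi^2N}{45}T_\phi^3+\kappa T_\phi\chi^2\; .
\end{equation}
We denote $c_\phi=\partial s_\phi/\partial T_\phi=2\pi^2NT^2/15$, dropping a relative correction of order $N/(190\beta)$. The same derivative for the whole plasma is $c=2\pi^2g_*T^2/15$.

Let $\Gamma$ be the relaxation rate of $\Delta=T_\phi-T_r$. The expansion drops out in terms of $aT$ and $a\chi$, so we omit it for the moment. To first order, the entropy balance gives
\begin{align}
\partial_t\Delta&=-\Gamma\Delta-\frac{\kappa T}{c_\phi}\,\partial_t\chi^2\; ,\label{lag}\\
\delta T_\phi&=-\frac{\kappa T}{c}\chi^2+\Big(1-\frac{N}{g_*}\Big)\Delta\; .\label{dT}
\end{align}
For frequencies well below $\Gamma$, Eq.~\eqref{lag} is solved by $\Delta=-2\kappa T\chi\,\partial_t\chi/(c_\phi\Gamma)$. The field equation contains $-\kappa T_\phi^2\chi$ and so acquires the terms
\begin{equation}
-2\kappa T\delta T_\phi\,\chi=\frac{2\kappa^2T^2}{c}\chi^3+\Big(1-\frac N{g_*}\Big)\frac{4\kappa^2T^2}{c_\phi\Gamma}\chi^2\partial_t\chi\; .
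\end{equation}
The first shifts $\lambda$ by the small fraction $5N^2/(48\pi^2\beta g_*)$, and we absorb it in $\lambda$. The second is friction.

If $\phi$ couples to the plasma through dimensionless constants, then $\Gamma=\alpha T$ with constant $\alpha$. We write $\chi=Mq/(\sqrt\lambda\,a)$ and measure comoving distances in units of $1/M$. The time variable is $\sigma=M\tau$, where $\tau$ is the conformal time, so that $a=\epsilon\sigma$. With dots denoting $\partial/\partial\sigma$, we get
\begin{gather}
\ddot q-\nabla^2q+\nu q^2\dot q+(a^2-1)q+q^3=0\; ,\label{eom}\\
\nu=\frac{5N}{24\pi^2\beta}\Big(1-\frac N{g_*}\Big)\frac{\sqrt\kappa}{\alpha}\; .\label{nu}
\end{gather}
An inhomogeneous field also sets the plasma in motion. Compression changes $T_\phi$ and $T_r$ in the same proportion, so it does not affect Eq.~\eqref{lag} at this order. Viscosity, which we omit, adds further damping.

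The minima lie at $q=\pm v$, where $v=\sqrt{1-a^2}$. Small waves around them obey $\delta\ddot q+\nu v^2\delta\dot q+(k^2+2v^2)\delta q=0$. By the time of the transition, their number is reduced by $e^{-D}$ for every $k$, where
\begin{equation}
D=\int\nu v^2d\sigma=\frac{2\nu}{3\epsilon}\; .
\end{equation}
In units of $M^3/\lambda$, the early oscillations carry a comoving number density of order one, while Eq.~\eqref{new} corresponds to one of order $\epsilon$. They are thus erased if $D>\ln(1/\epsilon)$. For $N\ll g_*$, this happens in the range
\begin{equation}
\label{window}
1\ll\frac{\alpha}{\sqrt\kappa}\lesssim\frac{0.014\,N}{\beta\,\epsilon\ln(1/\epsilon)}\; .
\end{equation}
The left inequality ensures that the frequencies are below $\Gamma$. It also says that $\phi$ is in equilibrium when the walls form, at $H\sim\sqrt\kappa T$, as already assumed in Ref.~\cite{RBGV}. Since $\epsilon$ is tiny, the range covers several decades.

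{\it Dark Matter yield.} We now solve Eq.~\eqref{eom} for homogeneous $q$ in the limit $\epsilon,\nu\to0$. Friction disappears together with the particles $\phi$, so we switch it off at an arbitrary fixed $a_f>1$. In the broken phase we take $q>0$ and define
\begin{equation}
r=q-v\; ,\qquad {\cal E}=\frac{\dot r^2}{2}+\frac{(q^2-v^2)^2}{4}\; .
\end{equation}
Either of the following initial conditions is sufficient.

(A) Friction is efficient, $\nu/[\epsilon\ln(1/\epsilon)]\to\infty$. At some $a\le1/4$, the energy ${\cal E}$ is at most a fixed fraction, less than one, of the barrier $v^4/4$.

(B) The field follows the minimum, ${\cal E}=O(\epsilon^2)$ at $a=1/2$. Here $\nu=0$ is allowed, which is the case considered in Ref.~\cite{RBGV}.

The proof has four steps.

First, we show that (A) implies (B). We have $\dot v=-\epsilon a/v$ and $\ddot v=-\epsilon^2/v^3$. With $F=-\ddot v-\nu q^2\dot v$, Eq.~\eqref{eom} gives
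\begin{equation}
\label{Edot}
\dot{\cal E}=-\nu q^2\dot r^2+\dot v\,r^2(q+v)+F\dot r\; .
\end{equation}
The first two terms are non-positive. For $W={\cal E}+c_0\nu r\dot r$ it follows that
\begin{align}
\dot W\le&-\nu\left[(q^2-c_0)\dot r^2+c_0q(q+v)r^2+c_0\nu q^2r\dot r\right]\nonumber\\
&+F(\dot r+c_0\nu r)\; .
\end{align}
For $a\le1/2$ and ${\cal E}$ below a fixed fraction of the barrier, $q$ lies between two positive constants, and $F=O(\nu\epsilon)$. For a small constant $c_0>0$, both $W$ and the square bracket are then comparable to $r^2+\dot r^2$. Hence $\dot W\le-2c_1\nu W+c_2\nu\epsilon\sqrt W$ with positive constants $c_{1,2}$, and
\begin{equation}
\sqrt W\le\sqrt{W_i}\;e^{-c_1\nu(\sigma-\sigma_i)}+O(\epsilon)\; .
\end{equation}
The barrier decreases only at the rate $\epsilon\ll\nu$, so the field stays in its well. At $a=1/2$ we have $\sigma-\sigma_i\ge1/(4\epsilon)$. The exponential is then smaller than $\epsilon$, and (B) holds.

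Second, we follow the field from $a=1/2$ towards the transition. Let $P=(q^3-v^3)/3$, so that $\dot P=q^2\dot r+(q^2-v^2)\dot v$. Equation~\eqref{Edot} implies
\begin{equation}
\label{Pineq}
\frac{d}{d\sigma}\left({\cal E}+\nu\dot vP\right)\le-\ddot v\dot r+\nu\ddot vP+\nu\dot v^2(q^2-v^2)\; .
\end{equation}
Suppose that $2\sqrt{\cal E}<v^2$. Then $0<q<\sqrt2v$ and $|P|\le v|q^2-v^2|\le2v\sqrt{\cal E}$. For $\nu\le1$, this gives $|\nu\dot vP|\le2\epsilon\sqrt{\cal E}$, and the right side of Eq.~\eqref{Pineq} is at most $6\epsilon^2\sqrt{\cal E}/v^3$.

Let $Z$ be the maximum of $\sqrt{\cal E}$ between $a=1/2$ and the current time. Since $\int\epsilon^2v^{-3}d\sigma\le\epsilon/v$, integration yields $Z^2\le O(\epsilon^2)+10Z\epsilon/v$. Therefore
\begin{equation}
\label{track}
\sqrt{\cal E}\le\frac{10\epsilon}{v}+O(\epsilon)\; .
\end{equation}
For small $\epsilon$, this bound preserves $2\sqrt{\cal E}<v^2$ as long as $v^3\ge30\epsilon$. By continuity, it holds throughout that region.

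Third, we cross the transition. Set
\begin{equation}
a=1+\ell x\; ,\quad q=2\sqrt\ell\,u\; ,\quad \ell=(\epsilon^2/2)^{1/3}\; .
\end{equation}
Equation~\eqref{eom} becomes
\begin{equation}
\label{inner}
u''+xu+2u^3=-\frac{\ell x^2}{2}u-2^{4/3}\nu\epsilon^{1/3}u^2u'\; .
\end{equation}
At any fixed $x\le-8$, the bound~\eqref{track} applies. It shows that $u'$ is bounded and that
\begin{equation}
\label{match}
\left|u^2-\frac{|x|}{2}\right|\le\frac{5}{\sqrt{|x|}}+o(1)\; .
\end{equation}
Any sequence $\epsilon\to0$ thus has a subsequence on which the data at $x=-8$ converge. By continuous dependence, $u$ and $u'$ then converge on every bounded interval. The limit solves the Painlev\'e II equation, which is Eq.~\eqref{inner} with zero right side. By Eq.~\eqref{match}, it obeys
\begin{equation}
\label{quiet}
u=\sqrt{|x|/2}+O(1/|x|)\; ,\qquad x\to-\infty\; .
\end{equation}

We now use the theorem of Its and Kapaev~\cite{IK}. Every nonzero real solution of $u''+xu+2u^3=0$ behaves at $x\to+\infty$ as
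\begin{equation}
\label{plus}
u\simeq\frac{A_+}{x^{1/4}}\sin\Big(\frac23x^{3/2}+\frac34A_+^2\ln x+\varphi_+\Big)\; .
\end{equation}
Associated with it is a complex number $p$ with $|p|^2=e^{\pi A_+^2}-1$, whose argument is $-\varphi_+$ plus a function of $A_+$. If $p$ is real, then $u\to0$ at $x\to-\infty$. Otherwise,
\begin{equation}
\label{minus}
|u|\simeq\sqrt{\frac{|x|}{2}}+\frac{A_-\cos\psi}{(2|x|)^{1/4}}\; ,\qquad e^{\pi A_-^2}=\frac{1+|p|^2}{2\,|{\rm Im}\,p|}\; ,
\end{equation}
where $\psi=\frac{2\sqrt2}{3}|x|^{3/2}-\frac32A_-^2\ln|x|+\varphi_-$. Both remainders are $o(|x|^{-1/4})$. Equation~\eqref{quiet} excludes real $p$, and it excludes $A_->0$. This leaves $p=\pm i$, so on every subsequence
\begin{equation}
\label{ln2}
A_+^2=\frac{\ln2}{\pi}\; .
\end{equation}

Fourth, we carry this result to late times. For $a>1$, define $\omega=\sqrt{a^2-1}$, $\gamma=\dot\omega/(2\omega^2)=\epsilon a/(2\omega^3)$, and
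\begin{equation}
I=\frac{1}{\omega}\Big(\frac{\dot q^2}{2}+\frac{\omega^2q^2}{2}+\frac{q^4}{4}\Big)\; ,\quad J=I+\gamma q\dot q\; .
\end{equation}
The comoving number density at late times is $M^3I/\lambda$. Equation~\eqref{eom} gives
\begin{equation}
\dot J=\dot\gamma q\dot q-\frac32\gamma q^4-\frac{\nu q^2\dot q^2}{\omega}-\nu\gamma q^3\dot q\; .
\end{equation}
We have $|q\dot q|\le I$ and $q^2\le2I/\omega$. Hence $|J-I|\le\gamma I$ and, for $\gamma\le1/2$,
\begin{equation}
\label{Jdot}
|\dot J|\le\Big(|\dot\gamma|+\frac{6\gamma I}{\omega^2}+\frac{2\nu I}{\omega}\Big)I\; .
\end{equation}

We integrate from a large fixed $x=X$, where $\omega^3\approx2\epsilon X^{3/2}$. The function $\gamma$ decreases monotonically from $X^{-3/2}/4$ to zero. Also, $\int6\gamma\omega^{-2}d\sigma\approx X^{-3/2}/(2\epsilon)$, and $\int\nu\omega^{-1}d\sigma\le(\nu/\epsilon)\,{\rm arccosh}\,a_f$. Starting from $I=O(\epsilon)$, we see by continuity that $I$ stays of this order and that
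\begin{equation}
\label{adiab}
I(\infty)=I(X)\left[1+O(X^{-3/2})+O(\nu)\right]\; ,
\end{equation}
uniformly in $\epsilon$.

By the third step, $I(X)/\epsilon$ tends to $2(u'^2+Xu^2+u^4)/\sqrt X$. The same estimate, applied to the Painlev\'e equation, shows that this expression has a limit at $X\to\infty$. Evaluating it at the extrema of Eq.~\eqref{plus} gives $2A_+^2$. Taking $\epsilon,\nu\to0$ and then $X\to\infty$, we obtain
\begin{equation}
\label{yield}
n_\chi a^3=\frac{\ln2}{\pi}\,\frac{b}{\lambda}\; ,\qquad b=2M^2H_{sym}\; .
\end{equation}
This proves Eq.~\eqref{new}.

Here $b$ is the time derivative of the mass squared at its zero. Steps two to four use only that the mass squared rises smoothly through a simple zero, and that the total variation of $\gamma$ is small afterwards. With the appropriate $b$, Eq.~\eqref{yield} therefore also corrects the abundance when the transition is driven by curvature~\cite{BGR}, or by $\phi$ becoming non-relativistic~\cite{nano}.

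The connection formula also describes incomplete damping. An oscillation entering the transition carries the number density $n_{in}=bA_-^2/\lambda$. Put $R=e^{\pi A_-^2}$. For ${\rm Im}\,p>0$, Eq.~\eqref{minus} defines the circle $p=iR+\sqrt{R^2-1}\,e^{i\vartheta}$, on which
\begin{equation}
e^{\pi A_+^2}=2R\left(R+\sqrt{R^2-1}\,\sin\vartheta\right)\; .
\end{equation}
The phase space measure is $d(A_+^2/2)\,d\varphi_+=d^2p/[\pi(1+|p|^2)]=dR\,d\vartheta/(2\pi R)$. By the Liouville theorem, a random incoming phase means a uniform $\vartheta$. The average of $\pi A_+^2$ is then $\ln(R^2+R)$, so that
\begin{equation}
\label{residual}
\langle n_\chi\rangle a^3=2n_{in}+\frac{b}{\pi\lambda}\ln\left(1+e^{-\pi\lambda n_{in}/b}\right)\; .
\end{equation}
This interpolates between production at the inverse transition and survival of earlier oscillations, which are treated as separate mechanisms in Ref.~\cite{shine}. It increases with $n_{in}$, so Eq.~\eqref{yield} is the minimal mean yield.

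{\it Dark Matter mass.} The observed ratio of the DM density to the entropy density is $\xi\approx0.44$~eV. We set $Mn_\chi a^3=\xi\cdot2\pi^2g_*T_{sym}^3/45$ and use $H=\pi\sqrt{g_*/90}\,T^2/M_{Pl}$, with $M_{Pl}\approx2.44\cdot10^{18}$~GeV. This gives
\begin{equation}
M^2=\frac{\pi^2}{\ln2}\sqrt{\frac{8g_*}{15N}}\;\beta g^3\,\xi M_{Pl}\; ,
\end{equation}
or
\begin{equation}
\label{mass}
M\approx330~\mbox{eV}\cdot\frac{\beta^{1/2}}{N^{1/4}}\cdot\left(\frac{g_*}{100}\right)^{1/4}\cdot\left(\frac{g}{10^{-8}}\right)^{3/2}\; .
\end{equation}
It replaces $M\simeq15~\mbox{eV}\cdot\beta^{3/5}N^{-1/2}(g_*/100)^{2/5}(g/10^{-8})^{7/5}$ of Ref.~\cite{RBGV}. The expansion parameter is
\begin{equation}
\epsilon\approx5.4\cdot10^{-8}\cdot\frac{\beta^{1/2}}{N^{5/4}}\cdot\left(\frac{g_*}{100}\right)^{3/4}\cdot\left(\frac{10^{-8}}{g}\right)^{1/2}\; .
\end{equation}

As a benchmark we take $g=10^{-12}$, $N=4$, $\beta=1$ and the nominal value $g_*=100$. Then $M\approx2.4\cdot10^{-4}$~eV, compared with the earlier $1.9\cdot10^{-5}$~eV. We also find $T_{sym}\approx0.4$~GeV and $\epsilon\approx10^{-6}$. The range~\eqref{window} extends to $\alpha/\sqrt\kappa\approx4\cdot10^3$.

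{\it Effect of domain walls.} Friction acts on the walls too. A wall $q=v\tanh(v\zeta/\sqrt2)$, with normal coordinate $\zeta$ and small velocity $V$, dissipates the power $\nu V^2\int q^2(\partial_\zeta q)^2d\zeta$ per unit area. Its tension is $\int(\partial_\zeta q)^2d\zeta$. The ratio of the integrals is $v^2/5$, so the velocity is damped at the rate $\nu v^2/5$.

Most of the GW energy is emitted near the onset of scaling, at $\sigma\approx25$~\cite{lattice}. The GW peak is therefore unaffected for $\nu\ll0.2$. Friction dominates at $\sigma\gtrsim5/\nu$. Hence the infrared slope derived from free scaling~\cite{shine,nano} should not be extrapolated below roughly $\nu$ times the peak frequency.

Walls also emit $\chi$-particles, and here we have only an order-of-magnitude estimate. At the time $\Delta\sigma$ before the transition, $v^2\approx2\epsilon\Delta\sigma$. Particles emitted then survive with probability $\exp(-\nu\epsilon\Delta\sigma^2)$, so only the interval $\Delta\sigma\lesssim(\nu\epsilon)^{-1/2}$ matters. Friction-dominated walls are by then separated by $L\gtrsim\sqrt{\sigma/\nu}\sim(\nu\epsilon)^{-1/2}$. Their energy density is $\sim v^3/L$, and each particle costs at least $\sim v$. The resulting number density is $\lesssim v^2/L\lesssim\epsilon$, at most of the order of Eq.~\eqref{yield}.

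We thus expect the exponents in Eq.~\eqref{mass} to hold in the presence of walls. If they multiply the yield by a factor $C$, the mass is divided by $\sqrt C$.

{\it Dark Matter perturbations.} Just after the transition, the mass $m=\sqrt{M^2-\kappa T^2}$ is very sensitive to temperature. Sound waves in the plasma therefore exert a strong force on DM. A similar effect is known for axions~\cite{axion}. In the present model it can be computed in closed form.

We use the metric $ds^2=a^2[(1+2\Phi)d\tau^2-(1-2\Phi)d{\bf x}^2]$ and return to dimensionful wavenumbers $k$. Let $z=k\tau/\sqrt3=z_sa$, where $z_s=k/(\sqrt3H_{sym})$, and let $j=(\sin z-z\cos z)/z^3$. The adiabatic mode of a perfect radiation fluid is~\cite{Mukhanov}
\begin{equation}
\Phi=3\Phi_0j\; ,\quad \Theta\equiv\frac{\delta T}{T}=-3\Phi_0\Big(\frac{\sin z}{z}-\frac{\cos z}{2}-j\Big)\; .
\end{equation}

For $z_s^2\epsilon\ll1$, up to logarithms, the gradient and self-interaction pressures of $\chi$ are negligible. The phase $S$ of its oscillations then obeys $(\partial S)^2=m^2$. The phase is constant on the surface $T=T_{sym}$, because $p=\pm i$ fixes $\varphi_+$. Since $m$ vanishes there, the displacement of this surface does not contribute at first order. With $am=M\omega$ and $\delta m/m=-\Theta/\omega^2$, we find
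\begin{equation}
\label{dS}
\delta S=\frac1\epsilon\int_1^a\Big(\omega\Phi-\frac\Theta\omega\Big)da\; .
\end{equation}
The DM velocity is $-\nabla\delta S/(M\omega)$. The relative perturbation $\delta_\chi$ of the particle number per coordinate volume therefore satisfies
\begin{equation}
\label{cont}
\frac{d\delta_\chi}{da}=-\frac{3z_s^2}{\omega}\,\epsilon\,\delta S\; .
\end{equation}

Using $z\,dj/dz=\sin z/z-3j$ and $a^2=\omega^2+1$, we rewrite the integrand of Eq.~\eqref{dS} as
\begin{equation}
3\Phi_0\left[-\frac{d(a\omega j)}{da}+\frac{a\sin z}{z_s\omega}-\frac{\cos z}{2\omega}\right]\; .
\end{equation}
Its integral to infinity converges. We may thus insert a factor $e^{-\eta a}$, integrate term by term, and let $\eta\to0$. The total derivative drops out. The other terms follow from the Bessel integral $\int_1^\infty\cos(z_sa)\,da/\omega=-\frac\pi2Y_0(z_s)$ and its derivative. Their sum is $3\Phi_0[-\pi Y_1/(2z_s)+\pi Y_0/4]=-3\pi\Phi_0Y_2/4$.

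At $a\gg1$, Eq.~\eqref{cont} then gives $\delta_\chi=-9\Phi_0{\cal T}\ln a+\mbox{const}$, where
\begin{equation}
\label{transfer}
{\cal T}(z_s)=-\frac{\pi}{4}\,z_s^2\,Y_2(z_s)\; .
\end{equation}
The perturbation of the yield itself enters only the constant. For $z_s\ll1$ we have ${\cal T}\to1$, the standard result for cold DM. For $z_s\gg1$,
\begin{equation}
{\cal T}\approx\sqrt{\frac\pi8}\;z_s^{3/2}\sin\Big(z_s-\frac\pi4\Big)\; .
\end{equation}
The power in the growing mode thus oscillates under an envelope rising as $k^3$.

For illustration, extrapolate $\Phi_0\approx3\cdot10^{-5}$ from large scales and take $\ln a\approx20$ at matter-radiation equality. Modes with $z_s\gtrsim40$ are then nonlinear by equality, which suggests the formation of DM miniclusters. For our benchmark, $z_s^2\epsilon\approx2\cdot10^{-3}$ at this scale, so the approximation applies.

{\it Probing the Dark Matter mass with GWs.} For $g_*=100$, Ref.~\cite{RBGV} gives the peak frequency $f_{gw}\simeq60~\mbox{Hz}\cdot\sqrt N\,(g/10^{-8})$ and amplitude $\Omega_{gw}h^2\simeq4\cdot10^{-14}N^4/\beta^2$. Equation~\eqref{mass} depends on the same two combinations, $\sqrt Ng$ and $\beta/N^2$. Eliminating them, we get
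\begin{align}
M&\simeq330~\mbox{eV}\left(\frac{f_{gw}}{60~\mbox{Hz}}\right)^{3/2}\left(\frac{4\cdot10^{-14}}{\Omega_{gw}h^2}\right)^{1/4},\label{massgw}\\
T_{sym}&\simeq115~\mbox{GeV}\left(\frac{f_{gw}}{60~\mbox{Hz}}\right)^{1/2}\left(\frac{4\cdot10^{-14}}{\Omega_{gw}h^2}\right)^{1/4}.
\end{align}
The estimate~\eqref{old} would instead give $M\propto f_{gw}^{7/5}\Omega_{gw}^{-3/10}$. Refined treatments of the wall network~\cite{shine,lattice} change the reference values $60$~Hz and $4\cdot10^{-14}$, but not the exponents. Since $T_{sym}$ sets the scale in Eq.~\eqref{transfer}, a measured GW peak predicts both the DM mass and the length below which DM perturbations are enhanced.

{\it Prospects for future work.} The coefficient in Eq.~\eqref{new} is proved for the homogeneous field. The contribution of the walls calls for lattice simulations of Eq.~\eqref{eom} through the transition. These would also determine the GW spectrum in the friction-dominated regime.

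The application to cosmology involves three further assumptions. i) As in Ref.~\cite{RBGV}, we use the leading thermal potential. Higher orders in the couplings of $\phi$ shift the effective values of $\kappa$ and $\lambda$. ii) The cooling rate must be uniform over the length $b^{-1/3}$, which requires $\delta T/T\ll\epsilon^{2/3}$ on that scale. If primordial sound waves retain their large-scale amplitude there, this condition is marginal for our benchmark and fails for much smaller $\epsilon$. The yield in that regime remains to be computed. iii) Friction is accompanied by thermal production of $\chi$-particles. Even a full equilibrium population makes up only the fraction $(M/160~\mbox{eV})(100/g_*)$ of DM. It is negligible for $M\lesssim1$~eV, but needs a kinetic calculation near $g\sim10^{-8}$.

\end{document}
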